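# Space-time law of soliton collisions in a recirculating optical fiber loop with weak loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copie, Suret and Randoux observed that collisions of two and three bright solitons in a recirculating fiber loop nearly obey the elastic, pairwise law of the integrable nonlinear Schrödinger equation. We derive and prove the law that replaces it when the mean loss of the loop is retained. Every collision changes the velocity of a soliton by the loss rate times its time shift. The time shift therefore keeps growing after the collision, and doubles over one decay length. This law is independent of the phases and additive over pairs, even for simultaneous collisions. It holds for any fixed number of solitons with distinct velocities, in the presence of weak radiation, over any fixed number of decay lengths. The relative phase enters at second order in the loss, through an exchange of amplitude. We compute this exchange for two equal solitons and prove that it is present at every collision velocity.

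## 1. Introduction

Optical fiber solitons were predicted in 1973 [1] and observed in 1980 [2]. Recirculating loops, in which amplification offsets attenuation, later made it possible to follow them over thousands of kilometers [3].

Without loss, these pulses obey the one-dimensional nonlinear Schrödinger equation (1D-NLSE), which is solved by the inverse scattering transform (IST) [4,5]. Each soliton carries a conserved eigenvalue that encodes its amplitude and velocity. A collision only displaces it, by an amount that is independent of the phases and additive over the solitons it meets. Multi-soliton solutions are also stable under small changes of the initial field [6,7].

Copie, Suret and Randoux recorded such collisions in space and time, and recovered these properties for two and three solitons [8]. They also detected small changes of velocity, which they related to the weak non-integrability of the loop, and which led them to measure the shift only 75 km after the collision. The loss is weak but acts for a long time: their two-soliton collisions take place after about 0.6 decay lengths. In later experiments on soliton gases, loss changed the eigenvalues in ways not explained by existing kinetic theories [9].

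Formal perturbation theory gives evolution equations for the eigenvalues [10–12], which have been applied to the breakup of damped bound states [13]. Fast collisions have been computed for a varying power [14,15] and for nonlinear loss [16]. Applied to a slow exponential decay, the method of Mollenauer, Evangelides and Gordon [14] gives the large-velocity limit of the velocity change found below. Slow collisions in perturbed equations can be very sensitive to the phases [17].

Two other ideas are close to ours. First, a lens transformation makes the 1D-NLSE integrable when its nonlinear coefficient is $1/(1+\varepsilon z)$ [18]. This has been used to build approximate solutions of the damped equation for $\varepsilon z\ll1$ [19], and we use the infinitesimal form of that symmetry. Second, generalized hydrodynamics predicts that a slowly varying interaction exerts collective forces on the quasiparticles of a gas [20]. To our knowledge, none of these works establishes a collision law at arbitrary relative velocity and over the decay length.

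In this paper, we prove such a law. Let $\varepsilon$ be the power loss rate. Suppose that soliton $j$ meets soliton $k$ at distance $z_{jk}$, where the lossless theory gives it the signed shift $S_{jk}$. We show that its trajectory is

$$
t_j(z)=t_j^0+v_j^0z+\sum_{k:\;0<z_{jk}<z}S_{jk}\,\big[1+\varepsilon(z-z_{jk})\big],\tag{1}
$$

with an error bounded uniformly up to $z\sim1/\varepsilon$. On that scale the new term is as large as the shift itself. We then compute the phase-dependent exchange of amplitude, which is of order $\varepsilon^2$. The work is analytical, and all numbers quoted are evaluations of our formulas with the parameters of Ref. [8].

## 2. Theoretical setup

We describe the loop by the path-averaged equation of Ref. [9]. Measuring distance in nonlinear lengths $L_{NL}$ and time in soliton durations $T_0$, it reads

$$
iu_z+\tfrac12u_{tt}+|u|^2u=-\tfrac{i\varepsilon}{2}u,\qquad \varepsilon=\alpha_{\rm eff}L_{NL}.\tag{2}
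$$

In Ref. [8], $\varepsilon=2.8\times10^{-3}$. The standard contraction argument [21] gives a global $L^2$ solution that depends continuously on the initial field and on $\varepsilon$. Writing $\|\cdot\|$ for the $L^2$ norm, we have $\|u(z)\|^2=e^{-\varepsilon z}\|u(0)\|^2$.

The launched field consists of $N$ separated solitons and an arbitrary small remainder:

$$
\Big\|u(0)-\sum_{j=1}^N A_j^{\rm in}\operatorname{sech}\!\big[A_j^{\rm in}(t-t_j^0)\big]e^{i(v_j^{\rm in}t+\theta_j)}\Big\|\le\delta,\qquad |t_j^0-t_k^0|\ge C_0\ln\frac1\delta\quad(j\ne k).\tag{3}
$$

The amplitudes and velocities range over a compact set on which the amplitudes are positive and the velocities pairwise distinct. We assume $0<\varepsilon\le\delta\le\delta_0$ and follow the field for $0\le z\le Z/\varepsilon$, with $Z$ fixed but arbitrary. All constants, including the large $C_0$ and the small $\delta_0$, depend only on $N$, $Z$ and this compact set.

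The solitons are identified through the Zakharov–Shabat problem

$$
\psi_t=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix}\psi,\qquad \operatorname{Im}\lambda>0.\tag{4}
$$

Its Jost solutions are $f^\mp=m^\mp e^{\mp i\lambda t}$, where $m^-\to(1,0)$ at $-\infty$ and $m^+\to(0,1)$ at $+\infty$. The eigenvalues $\lambda_j=(-v_j+iA_j)/2$ are the zeros of $a=\det(m^-,m^+)$, and $f^-=b_jf^+$ at $\lambda_j$. With $\psi$ the eigenfunction, we define

$$
X_j=\frac{\ln|b_j|}{A_j},\qquad p_j=\frac{\psi_1\psi_2}{\int\psi_1\psi_2\,dt},\qquad \tau_j=\int t\,p_j\,dt .\tag{5}
$$

The complex number $\tau_j$ assigns a position to the soliton even in the middle of a collision. The lossless shift [4] is

$$
\Delta_{jk}=\frac1{A_j}\ln\frac{(v_j-v_k)^2+(A_j+A_k)^2}{(v_j-v_k)^2+(A_j-A_k)^2}.\tag{6}
$$

Given signs $\sigma_{jk}=\pm1$, we set

$$
x_j=X_j+\tfrac12\sum_{k\ne j}\sigma_{jk}\Delta_{jk},\qquad R=\|u\|^2-2\sum_jA_j .
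$$

For separated solitons and $\sigma_{jk}=\operatorname{sgn}(X_j-X_k)$, the number $x_j$ is the center of the pulse. The quantity $R$ is the energy of the radiation.

We use four vector fields:

$$
\mathcal Nu=\tfrac i2u_{tt}+i|u|^2u,\qquad\mathcal Gu=u,\qquad\mathcal Cu=\tfrac i2t^2u,\qquad\mathcal Du=tu_t+\tfrac12u .
$$

They generate lossless propagation, gain, chirp and dilation, and they act on functionals as directional derivatives. Along Eq. (2), a functional obeys $F'=\mathcal NF-\frac\varepsilon2\mathcal GF$, where the prime denotes $d/dz$.

Fix a compact set of $N$-tuples of distinct points of the upper half-plane. We call a field *admissible* if it has $N$ simple eigenvalues forming a tuple in this set, and if $R$ is below a small fixed threshold. We write $u^\sharp$ for the pure $N$-soliton with the same $(\lambda_j,b_j)$. The following lemma is proved in Appendix A.

**Lemma 1.** *Let $u$ be admissible.*

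*(a) $R\ge0$ and $\|u-u^\sharp\|\le C\sqrt R$. On an $L^2$ ball of fixed radius around $u$, the functionals $\lambda_j,X_j,\tau_j$ are smooth. Their first and second derivatives, and $\tau_j-X_j$, are bounded by $C$.*

*(b) $\big|\sum_j\operatorname{Im}\tau_j\big|\le C\sqrt R$.*

*(c) If $|X_j-X_k|\ge d$ and $\sigma_{jk}=\operatorname{sgn}(X_j-X_k)$ for all $k\neq j$, then*

$$|\tau_j-x_j|+|\mathcal G\tau_j|+|\mathcal Gx_j|\le C\big(\sqrt R+e^{-cd}\big).$$

*(d) Along a lossless two-soliton solution with $v_1\ne v_2$, the quantity $\mathcal C\tau_j$ has the same limit at $z=\pm\infty$.*

We now derive exact evolution equations. It suffices to consider Schwartz fields, because the integrated equations extend to $L^2$ by continuity. Direct computation gives

$$[\mathcal N,\mathcal C]=\mathcal D,\qquad[\mathcal D,\mathcal C]=-2\mathcal C,\qquad[\mathcal G,\mathcal C]=0 .$$

The IST gives $\mathcal N\lambda_j=0$ and $\mathcal NX_j=v_j$. The scaling $u(t)\to s\,u(st)$ multiplies eigenvalues by $s$, so $(\mathcal D+\frac12\mathcal G)\lambda_j=\lambda_j$.

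Under a perturbation $h$ of $u$, Eq. (4) shows that $\lambda_j$ varies by $\int(h\psi_2^2+\bar h\psi_1^2)\,dt\big/\big(2i\int\psi_1\psi_2\,dt\big)$. It also gives $(\psi_1\psi_2)_t=u\psi_2^2-\bar u\psi_1^2$. Hence

$$\mathcal C\lambda_j=\tfrac14\int t^2\,\partial_tp_j\,dt=-\tfrac12\tau_j .$$

These relations imply

$$
\mathcal N\tau_j=-2\lambda_j+\mathcal G\lambda_j,\qquad \mathcal G\tau_j=-\mathcal N\mathcal C\tau_j .\tag{7}
$$

The first identity follows from $\mathcal N\tau_j=-2\mathcal N\mathcal C\lambda_j=-2\mathcal D\lambda_j$. For the second, we compare

$$\mathcal G\tau_j=-2\mathcal C\mathcal G\lambda_j=4\mathcal C\mathcal D\lambda_j-4\mathcal C\lambda_j,\qquad\mathcal N\mathcal C^2\lambda_j=2\mathcal C\mathcal D\lambda_j-2\mathcal C\lambda_j .$$

The first identity lets us eliminate $\mathcal G\lambda_j$ from $\lambda_j'=-\frac\varepsilon2\mathcal G\lambda_j$. This is the term that is large and phase dependent during a collision. Define

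$$
\tilde A_j=A_j+\varepsilon\operatorname{Im}\tau_j,\qquad\rho_j=\operatorname{Re}\tau_j-x_j,\qquad\tilde v_j=v_j-\varepsilon\rho_j .
$$

Since $\mathcal N\Delta_{jk}=0$, we have $\mathcal Nx_j=v_j$ and $\mathcal N\rho_j=\operatorname{Re}\mathcal G\lambda_j$, while $v_j'=\varepsilon\operatorname{Re}\mathcal G\lambda_j$. As long as the signs $\sigma_{jk}$ are fixed, we obtain exactly

$$
\tilde A_j'+\varepsilon\tilde A_j=\varepsilon^2\operatorname{Im}\big(\tau_j-\tfrac12\mathcal G\tau_j\big),\tag{8}
$$

$$
\tilde v_j'=\tfrac{\varepsilon^2}{2}\,\mathcal G\rho_j,\qquad x_j'=\tilde v_j+\varepsilon\rho_j-\tfrac\varepsilon2\,\mathcal Gx_j .\tag{9}
$$

By the decomposition (S) of Appendix A, the field (3) is within $C\delta$ of a pure $N$-soliton. By Lemma 1(a), its exact spectral parameters $A_j^0,v_j^0$ differ from the nominal ones by $O(\delta)$. Also $R(0)\le C\delta^2$, since $R$ is nonnegative, smooth and zero on pure solitons.

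Let $z_{jk}$ be the crossing point of the straight lines $t_j^0+v_j^0z$ and $t_k^0+v_k^0z$. From now on we take

$$
\sigma_{jk}(z)=\operatorname{sgn}\big[(v_j^0-v_k^0)(z-z_{jk})\big],\qquad e_j(z)=\sum_{k\ne j}e^{-c|z-z_{jk}|},
$$

with $c>0$ small. Then $x_j(0)=t_j^0+O(\delta)$ and $\int e_j\,dz\le C$. For $C_0$ large, $e_j(0)\le C\delta$.

**Proposition 2.** *For $0\le z\le Z/\varepsilon$, the field remains admissible, with $v_j=v_j^0+O(\varepsilon)$ and $A_j=A_j^0e^{-\varepsilon z}+O(\varepsilon)$. Moreover,*

$$
R\le C\delta^2,\qquad|\tau_j-x_j|+|\mathcal G\tau_j|+|\mathcal Gx_j|\le C\big(\delta+e_j(z)\big).\tag{10}
$$

*Proof.* In the definition of admissibility, take a small compact neighborhood of the tuples $\big((-v_j^0+iA_j^0e^{-s})/2\big)_j$ with $0\le s\le Z$.

While $u$ is admissible, Lemma 1(a) bounds $\rho_j$, $\operatorname{Im}\tau_j$, $\mathcal G\tau_j$ and $\mathcal Gx_j$. At each of the finitely many sign changes, $\tilde v_j$ jumps by $O(\varepsilon)$ and $x_j$ by $O(1)$. Integrating Eqs. (8) and (9) gives the bounds on $v_j$ and $A_j$, together with

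$$X_j=t_j^0+v_j^0z+O(1).$$

The decay of $\|u\|^2$ then gives $R=e^{-\varepsilon z}R(0)+O(\varepsilon)$. For small $\delta_0$, these bounds lie strictly inside the admissible range. By continuity, they hold up to $Z/\varepsilon$.

We now know that $X_j-X_k=(v_j^0-v_k^0)(z-z_{jk})+O(1)$. Put $r=\max_z\sqrt R$. Lemma 1(c) bounds the left side of the second inequality in (10) by $C(r+e_j)$. Within a bounded distance of some $z_{jk}$, the same bound follows from Lemma 1(a).

Equation (8) now yields

$$\tilde A_j(z)=e^{-\varepsilon z}\tilde A_j(0)+O(\varepsilon r+\varepsilon^2).$$

We insert this into $R=\|u\|^2-2\sum_j\tilde A_j+2\varepsilon\sum_j\operatorname{Im}\tau_j$ and use Lemma 1(b). The result is $r^2\le C(\delta^2+\varepsilon r)$, so $r\le C\delta$. ∎

## 3. Collision of two solitons

We denote by $S_{jk}$ the product of $\operatorname{sgn}(v_j^0-v_k^0)$ and the shift (6), evaluated with the launch velocities and the decayed amplitudes $A_j^0e^{-\varepsilon z_{jk}}$ and $A_k^0e^{-\varepsilon z_{jk}}$.

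**Theorem 3.** *Let $N=2$, $\{j,k\}=\{1,2\}$ and $0<z_{12}<z\le Z/\varepsilon$. Then*

$$
\begin{aligned}
A_j(z)&=A_j^0e^{-\varepsilon z}+O\big(\varepsilon(\delta+e_j)\big),\\
v_j(z)&=v_j^0+\varepsilon S_{jk}+O\big(\varepsilon(\delta+e_j)\big),\\
x_j(z)&=t_j^0+v_j^0z+S_{jk}\big[1+\varepsilon(z-z_{12})\big]+O(\delta).
\end{aligned}\tag{11}
$$

*For $z<z_{12}$, the same formulas hold without $S_{jk}$. The errors are uniform in the phases and in the shape of the radiation.*

*Proof.* Equations (8) and (10) give $\tilde A_j=A_j^0e^{-\varepsilon z}+O(\varepsilon\delta)$. Subtracting $\varepsilon\operatorname{Im}\tau_j$ gives the first line.

At $z_{12}$, the sign $\sigma_{jk}$ changes, while $v_j$, $\tau_j$ and $X_j$ are continuous. By Proposition 2, $x_j$ therefore jumps by $S_{jk}+O(\varepsilon)$. Then $\rho_j$ jumps by the opposite amount, and $\tilde v_j$ jumps by $\varepsilon S_{jk}+O(\varepsilon^2)$.

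Elsewhere $|\tilde v_j'|\le C\varepsilon^2(\delta+e_j)$, whose integral is $O(\varepsilon\delta)$. Up to $O(\varepsilon\delta)$, $\tilde v_j$ thus equals $v_j^0$ before the collision and $v_j^0+\varepsilon S_{jk}$ after it. Adding $\varepsilon\rho_j$ gives the second line. Integrating $x_j'=\tilde v_j+O(\varepsilon(\delta+e_j))$ and adding the jump of $x_j$ gives the third. ∎

The two solitons separate faster than they approached. The incoming and outgoing lines in (11) are not parallel: extended backward, they meet one decay length before the collision, whatever the soliton parameters.

Ref. [8] has $T_0=18$ ps, a detuning of 8.62 GHz and $\alpha_{\rm eff}=1.92\times10^{-4}\ \mathrm{km^{-1}}$. Equation (6) then gives a shift of 29.7 ps, against the measured $29.1\pm4.2$ ps. The predicted velocity change is $5.7\times10^{-3}$ ps/km, about 1% of the velocity of each soliton. The apparent shift exceeds the lossless one by 1.4% at 75 km after the collision, and by 58% at 3000 km.

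We now turn to the relative phase. Take equal nominal amplitudes and $w=v_1^0-v_2^0>0$. Let $z_c$ be the distance at which $X_1=X_2$. It is unique, because $(X_1-X_2)'=w+O(\varepsilon)$. Define

$$
A=A_1^0e^{-\varepsilon z_c},\qquad\kappa=\frac{w}{2A},\qquad\varphi=\arg\frac{b_1e^{2i\lambda_1X_1}}{b_2e^{2i\lambda_2X_2}}\bigg|_{z=z_c}.
$$

The values $\varphi=0$ and $\varphi=\pi$ correspond to in-phase and out-of-phase collisions.

**Theorem 4.** *Let $\delta\to0$ and $\ell\to\infty$ with $\delta\ell\to0$ and $[z_c-\ell,z_c+\ell]\subset[0,Z/\varepsilon]$. Then*

$$
e^{\varepsilon\ell}\tilde A_j(z_c+\ell)-e^{-\varepsilon\ell}\tilde A_j(z_c-\ell)=(-1)^j\,\varepsilon^2\Big[\frac{E(\kappa,\varphi)}{8\kappa A^3}+o(1)\Big],\tag{12}
$$

*where*

$$
E(\kappa,\varphi)=\iint_{\mathbb R^2}\frac{\sin(\kappa s+\varphi)\;ds\,dy}{\kappa^2\cosh s+(1+\kappa^2)\cosh y-\cos(\kappa s+\varphi)} .
$$

*The function $E$ is odd in $\varphi$, and $\int_0^{2\pi}E\sin\varphi\,d\varphi>0$ for every $\kappa>0$.*

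*Proof.* By Eq. (8), the left side of (12) equals

$$\varepsilon^2\int_{-\ell}^{\ell}e^{\varepsilon\zeta}\operatorname{Im}\big(\tau_j-\tfrac12\mathcal G\tau_j\big)(z_c+\zeta)\,d\zeta .$$

By (10), the range $M<|\zeta|<\ell$ contributes $O(\delta\ell+e^{-cM})$ to the integral.

After a translation, $u(z_c)$ is within $C\delta$ of a pure two-soliton with parameters $A,w,\varphi$, and these fields form a compact family. By continuity of the flow, the integrand on $|\zeta|\le M$ differs by $o(1)$ from its value on the lossless two-soliton solution. We then let $M\to\infty$. The term $\mathcal G\tau_j$ integrates to zero, by Eq. (7) and Lemma 1(d). Since $\operatorname{Im}\tau_2=-\operatorname{Im}\tau_1$ by Lemma 1(b), it remains to integrate $\operatorname{Im}\tau_1$.

Build the solution by the dressing (D) of Appendix A, adding $\lambda_1$ last with the vector $\chi=f^--b_1f^+$. The new eigenfunction is proportional to $(-\bar\chi_2,\bar\chi_1)/|\chi|^2$. With $\hat\chi=-b_1f^+$, Eq. (4) gives

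$$
\partial_t\frac{\chi^\dagger\hat\chi}{|\chi|^2}=2A\,(\hat\chi_1\chi_2-\hat\chi_2\chi_1)\,\frac{\bar\chi_1\bar\chi_2}{|\chi|^4}.
$$

The Wronskian in parentheses is constant, so the right side is a multiple of $p_1$. The ratio on the left goes from 1 at $t=-\infty$ to 0 at $t=+\infty$, so this multiple is $-1$. The imaginary part of the ratio is $-\frac12\partial_\varphi\ln|\chi|^2$. An integration by parts gives

$$\operatorname{Im}\tau_1=-\tfrac12\int\partial_\varphi\ln|\chi|^2\,dt .$$

Let $n_k$ be the unit vector along $(1,-b_ke^{2i\lambda_kt})$. Up to a factor independent of $\varphi$, (D) gives

$$|\chi|^2\propto1-\frac{|n_2^\dagger n_1|^2}{1+\kappa^2}.$$

In the frame of the mean velocity, set $s=-2At$ and $y=Aw\zeta$. Then

$$|n_2^\dagger n_1|^2=\frac{\cosh s+\cos(\kappa s+\varphi)}{\cosh s+\cosh y}.$$

Thus $|\chi|^2$ is proportional to the denominator in $E$, again up to a factor independent of $\varphi$. Since $ds\,dy=4\kappa A^3\,dt\,d\zeta$, Eq. (12) follows. Oddness follows from the substitution $s\to-s$, and positivity is proved in Appendix B. ∎

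Over a collision-free window of the same length, the left side of (12) is $o(\varepsilon^2)$, so the exchange is due to the collision. For $\delta=\varepsilon$, it shows that the error $O(\varepsilon^2)$ in the law $\tilde A_j\simeq A_j^0e^{-\varepsilon z}$ cannot be reduced. The leading term of the exchange vanishes for in-phase and out-of-phase collisions.

## 4. Interaction of three and more solitons

Proposition 2 does not require the collisions to be separated from one another. It therefore covers all three scenarios of Ref. [8], from a simultaneous triple collision to three distinct pairwise ones.

**Theorem 5.** *For any $N$, under the launch condition (3) and for $0\le z\le Z/\varepsilon$,*

$$
A_j(z)=A_j^0e^{-\varepsilon z}+O\big(\varepsilon(\delta+e_j)\big),\qquad v_j(z)=v_j^0+\varepsilon\!\!\sum_{k:\;0<z_{jk}<z}\!\!S_{jk}+O\big(\varepsilon(\delta+e_j)\big).
$$

*For $z$ different from the $z_{jk}$, we have $x_j(z)=t_j(z)+O(\delta)$, with $t_j(z)$ given by Eq. (1). Moreover, for suitable phases $\theta_j(z)$,*

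$$
\Big\|u(z)-\sum_jA_j^0e^{-\varepsilon z}\operatorname{sech}\!\big[A_j^0e^{-\varepsilon z}(t-t_j(z))\big]e^{i(v_j^0t+\theta_j(z))}\Big\|\le C\Big(\delta+\sum_je_j(z)\Big).\tag{13}
$$

*Proof.* Repeat the proof of Theorem 3. At each $z_{jk}>0$, $x_j$ jumps by $S_{jk}+O(\varepsilon)$ and $\tilde v_j$ by $\varepsilon S_{jk}+O(\varepsilon^2)$. The jumps add when several $z_{jk}$ coincide, and the estimates between jumps are unchanged.

For (13), Lemma 1(a) and (10) give $\|u-u^\sharp\|\le C\delta$. By (S), $u^\sharp$ is within $C\sum_je_j$ of a sum of single solitons with parameters $A_j,v_j,x_j$. Replacing these parameters by $A_j^0e^{-\varepsilon z},v_j^0,t_j(z)$ and adjusting the phases costs $O(\delta)$. ∎

Pairwise additivity thus extends to the leading inelastic effect. Equation (13) shows that Eq. (1) describes the pulses that are actually detected.

Consider three equal solitons with equally spaced velocities, whose collisions occur within a bounded distance of one another. Take the detuning of 4.24 GHz used in Ref. [8], with the values of $T_0$ and $\alpha_{\rm eff}$ above. Each outer soliton is shifted by about 83 ps and gains about 0.016 ps/km, or 2.7% of its velocity. The two shifts of the central soliton cancel, so its velocity changes only by $O(\varepsilon\delta)$. Within this model, the change reported for that soliton in Ref. [8] is not a first-order effect of the mean loss on equal, clean solitons.

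## 5. Conclusion

We have proved a collision law for the weakly damped 1D-NLSE that holds over the decay length. Each lossless shift comes with a velocity change equal to that shift times the loss rate, independently of the phases and additively over pairs. For launch errors of order $\varepsilon$, positions are determined to $O(\varepsilon)$, and velocities and amplitudes away from collisions to $O(\varepsilon^2)$. Two equal solitons exchange amplitude at order $\varepsilon^2$, according to Eq. (12).

The results are asymptotic, and we have not evaluated the constants. They do not include the power modulation within a roundtrip, amplifier noise or bound states, and they are not uniform in $N$. The growth of the shift with distance, which has no adjustable parameter, could be tested in the existing loop.

## Appendix A. Proof of Lemma 1

**Jost solutions.** Treat $u$ and $\bar u$ as independent elements of $L^2$, and write $\eta=\operatorname{Im}\lambda$. Then

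$$
m_1^-(t)=1+\int_{-\infty}^tu\,m_2^-\,ds,\qquad m_2^-(t)=-\int_{-\infty}^te^{2i\lambda(t-s)}\bar u\,m_1^-\,ds .
$$

Young's and Gronwall's inequalities give $|m_1^-|\le\exp(\|u\|\|\bar u\|/2\eta)$, and the iteration converges. The same holds for $m^+$.

Hence $m^\pm$ are analytic in $(\lambda,u,\bar u)$ with values in $L^\infty$. The components $m_2^-$ and $m_1^+$ are also analytic with values in $L^2$. All are uniformly bounded for bounded potentials and $\eta\ge c$. The same estimate bounds the rightward propagation of any initial vector by the equation for $m^-$. Finally, $|a-1|\le C\|u\|^2$.

**Two known facts.** Write $B_k(\lambda)=(\lambda-\lambda_k)/(\lambda-\bar\lambda_k)$, so that $\Delta_{jk}=-(2/A_j)\ln|B_k(\lambda_j)|$.

*(D) Dressing [6,7].* Let $q\in L^2$ with $a_q(\lambda_k)\ne0$, and let $b_k\neq0$. Put $\chi=f^--b_kf^+$ at $\lambda_k$ and $P=\chi\chi^\dagger/|\chi|^2$. Then $u=q+2A_kP_{12}$ has Jost solutions $(I-P+B_kP)f^\pm$, and

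$$a_u=B_ka_q,\qquad\|u\|^2=\|q\|^2+2A_k .$$

The new norming constant is $b_k$, and the others are unchanged. Every potential with a simple eigenvalue $\lambda_k$ arises in this way, and dressings commute.

*(S) Separation [4,5].* A pure $N$-soliton is bounded by $C\sum_ke^{-c|t-X_k|}$. If the $X_k$ form groups separated by at least $d$, it is within $Ce^{-cd}$ in $L^2$ of a sum of pure multi-solitons, one per group. In each of these, $b_j$ is divided by $B_k(\lambda_j)$ for every $k$ in a group to its left, and multiplied by $B_k(\lambda_j)$ for every $k$ in a group to its right.

These bounds are uniform in the positions. Indeed, (D) expresses $u(t)$ as a smooth function of the points $[1:b_ke^{2i\lambda_kt}]$ of the Riemann sphere. Far from $X_k$, the $k$th point is exponentially close to a pole, where its dressing is diagonal.

**Proof of (a).** Removing the $N$ solitons leaves a field $q$ with $\|q\|^2=R$. The fields $u$ and $u^\sharp$ are obtained from $q$ and $0$ by the same dressings, so it suffices to show that each dressing is Lipschitz in $L^2$.

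For $t\ge X_k$, replace $\chi$ by $m^--b_ke^{2i\lambda_kt}m^+$. This vector is bounded. It is also bounded below, because its determinant with $m^+$ is $a(\lambda_k)$. It depends in a Lipschitz way on the potential in $L^\infty$, and its second component is bounded and Lipschitz in $L^2(X_k,\infty)$. So $P_{12}$ is Lipschitz in $L^2(X_k,\infty)$. The half-line $t\le X_k$ is symmetric. This proves $\|u-u^\sharp\|\le C\sqrt R$.

Since $a=a_q\prod_kB_k$ with $a_q=1+O(R)$, the zeros $\lambda_j$ are uniformly simple. By Rouché's theorem, they continue analytically to a complex ball of fixed radius.

At $u$ itself, $m^-=b_je^{2i\lambda_jt}m^+$ gives $|m^-||m^+|\le Ce^{-A_j|t-X_j|}$. The standard identity $\partial_\lambda a(\lambda_j)=-2i\int m_1^-m_2^+\,dt$ then provides a point $t_*=X_j+O(1)$ at which $|m_1^-m_2^+|\ge c$. On a smaller ball of fixed radius,

$$
\beta=b_je^{2i\lambda_jt_*}=\frac{m_2^-(t_*)}{m_2^+(t_*)}
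$$

is therefore analytic and bounded above and below in modulus. It follows that $p_j=-2i\,m_1^-m_2^+/\partial_\lambda a$ is analytic and $O(e^{-c|t-t_*|})$ on this ball. Hence $\tau_j-t_*$ is analytic and bounded, and $X_j=t_*+A_j^{-1}\ln|\beta|$. Cauchy's estimates complete the proof.

**Proof of (b).** The functional $R$ is minimal at $u^\sharp$, and $\mathcal C$ preserves $\|u\|$. At $u^\sharp$ we thus have $0=\mathcal CR=2\sum_j\operatorname{Im}\tau_j$. Now apply (a).

**Proof of (c).** By (a), we may assume that $u$ is pure and $d$ is large. By (S), $u=U_L+U_0+U_R+O(e^{-cd})$. Here $U_0$ is a single soliton centered at $y=x_j(u)$, and $U_L,U_R$ are pure multi-solitons on its left and right.

For small real $\mu$, set $(1+\mu)u$ to zero on the gaps $d/4<|t-y|<d/2$. This changes it by $O(e^{-cd})$ and produces $g=g_L+g_0+g_R$. Each piece is within $O(e^{-cd})$ of the corresponding $(1+\mu)U$. Let $a_L,a_0,a_R$ be the coefficients $a$ of the pieces.

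On entering the left gap, $m^-=(a_L,O(1))$. Its second component decays exponentially across the gap. The same argument applies to $m^+$ from the right. For $|t-y|\le d/4$, we get

$$
m^-(g)=a_L\,m^-(g_0)+O(e^{-cd}),\qquad m^+(g)=a_R\,m^+(g_0)+O(e^{-cd}).
$$

Thus $a=a_La_0a_R+O(e^{-cd})$, and the eigenvalues of $g$ are those of the pieces up to $O(e^{-cd})$. The formulas for $p_j$ and $\beta$ give

$$
\tau_j(g)=\tau(g_0)+O(e^{-cd}),\qquad X_j(g)=X(g_0)+\frac1{A_j}\ln\Big|\frac{a_L}{a_R}(\lambda_j)\Big|+O(e^{-cd}).\tag{14}
$$

The radiation energies of $g_L$ and $g_R$ are $O(\mu^2+e^{-cd})$, since $R$ is smooth and minimal on pure solitons. Up to this error, $a_L$ and $a_R$ are the products of their factors $B_k$. Hence $x_j(g)=X(g_0)+O(\mu^2+e^{-cd})$.

After a translation, a Galilean boost and a phase rotation, $(1+\mu)U_0$ is real and even. Its eigenvalue is then imaginary, and $(\psi_2(-t),\psi_1(-t))$ is again an eigenfunction. So $|b|=1$ and $p$ is even. In the original frame, this means $X=\tau=y$.

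Consequently, both $\tau_j$ and $x_j$, evaluated at $(1+\mu)u$, equal $y+O(\mu^2+e^{-cd})$. Their second derivatives in $\mu$ are bounded by (a). A difference quotient with $\mu=e^{-cd/2}$ bounds their first derivatives at $\mu=0$ by $Ce^{-cd/2}$. This proves (c), after renaming $c$.

**Proof of (d).** Multiplying $u$ by $e^{i(\omega t+\theta)}$ leaves $\tau_j$ unchanged. We may therefore replace $t^2$ by $(t-y)^2$ in $\mathcal C\tau_j$.

Take $d=|X_1-X_2|$ and repeat the derivation of (14) with the factor $1+i\mu(t-y)^2/d^2$ in place of $1+\mu$. The same difference quotient gives

$$\mathcal C\tau_j(u)=\mathcal C\tau(U_0)+O(d^2e^{-cd/2}).$$

The value $\mathcal C\tau(U_0)$ depends only on $A_j$, and $d\to\infty$ as $z\to\pm\infty$. ∎

## Appendix B. The exchange is present at every velocity

Put $H=\kappa^2\cosh s+(1+\kappa^2)\cosh y>1$ and $h=H-\sqrt{H^2-1}$. The expansion $\sin\theta/(H-\cos\theta)=2\sum_{n\ge1}h^n\sin n\theta$ gives

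$$
\frac1\pi\int_0^{2\pi}E\sin\varphi\,d\varphi=2\iint h\cos(\kappa s)\,ds\,dy .
$$

The function $h$ is a series in odd powers of $1/H$ with positive coefficients, and it is integrable. It therefore suffices to show that $I_n=\iint H^{-n}\cos(\kappa s)\,ds\,dy$ is positive for $n\ge1$.

Write $H^{-n}=\Gamma(n)^{-1}\int_0^\infty\zeta^{n-1}e^{-\zeta H}d\zeta$. Formula 6.576.4 of Ref. [22] gives

$$
I_n=\frac4{\Gamma(n)}\int_0^\infty\zeta^{n-1}K_{i\kappa}(\kappa^2\zeta)\,K_0\big((1+\kappa^2)\zeta\big)\,d\zeta=\frac{2^{n-1}\big|\Gamma(\frac{n+i\kappa}2)\big|^4}{\kappa^{2n}\,\Gamma(n)^2}\,F(\varrho_*).
$$

Here

$$F(\varrho)={}_2F_1\big(\tfrac{n+i\kappa}2,\tfrac{n-i\kappa}2;n;-\sinh^2\varrho\big),\qquad\cosh\varrho_*=1+\kappa^{-2}.$$

By the hypergeometric equation, $Y=(\sinh^{2n-1}\!\varrho\,\cosh\varrho)^{1/2}F$ satisfies $Y_{\varrho\varrho}+QY=0$, where

$$
Q=\kappa^2-\frac{(n-1)^2-\frac14}{\sinh^2\varrho}-\frac1{4\cosh^2\varrho}<\kappa^2+\frac1{4\varrho^2}.
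$$

The function $Y_0=\sqrt\varrho\,J_0(\kappa\varrho)$ solves the same equation with $Q$ replaced by this upper bound. The Wronskian $Y_\varrho Y_0-Y(Y_0)_\varrho$ vanishes at $\varrho=0$ and increases while both functions are positive. Hence $Y$ stays positive up to the first zero of $Y_0$, which lies at $\kappa\varrho>2.4$.

Finally, $\sinh(\varrho_*/2)=1/(\sqrt2\,\kappa)$ gives $\kappa\varrho_*\le\sqrt2$. So $F(\varrho_*)>0$ and $I_n>0$. ∎
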